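\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Dynamical Supersymmetry Breaking\\[2mm] from 't~Hooft Anomalies}

\bigskip\bigskip
{\bf Abstract}
\end{center}

\noindent
We derive a sufficient condition for dynamical supersymmetry breaking that can be read off from the Lagrangian. Consider a theory with a semisimple gauge group, no flat directions and an anomaly-free R-symmetry. If an ordinary $U(1)$ symmetry $Y$ has $\Tr Y^3\neq0$ or $\Tr RY^2\neq0$, supersymmetry is broken. Nothing is assumed about the low-energy phase or about spontaneous breaking of global symmetries. The derivation goes through a second condition, which is both necessary and sufficient: a theory of this kind has a supersymmetric vacuum exactly when it has a zero-energy state in a suitably twisted box of any one size. We apply the anomaly condition to the classic chiral models and to an infinite family with two antisymmetric tensors.

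\section{Introduction}

A supersymmetry breaking scale that arises from gauge dynamics is naturally far below the Planck scale~\cite{Witten1}. The price is that the breaking is invisible in perturbation theory. One would therefore like to recognize the theories in which it occurs without having to solve them.

Two general conditions serve this purpose, and both are reviewed by Skiba~\cite{Skiba}. The first comes from the Witten index~\cite{Witten2}: a zero-energy state in every finite volume implies unbroken supersymmetry. The converse can fail, since a positive energy density may tend to zero as the volume grows. The second is due to Affleck, Dine and Seiberg~\cite{ADSplb,ADSnpb}: in the absence of flat directions, spontaneous breaking of a continuous global symmetry forces supersymmetry to break as well.

The hypothesis of the second condition is itself a dynamical statement, and it has had to be established model by model~\cite{reviews}. For $SU(5)$ with a ${\bf 10}$ and a ${\bf\bar5}$, the original argument was that the 't~Hooft anomalies can be matched only by an implausible set of composite fermions~\cite{ADSplb}. Such an argument excludes neither a complicated spectrum nor an interacting fixed point. Further evidence came from instantons~\cite{MV} and from adding massive flavors~\cite{flavors}. The latter method involves a decoupling limit, whose possible loophole is discussed in Ref.~\cite{HS}. Other models require a known confining or dual description.

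In this paper we remove the dynamical hypothesis. For R-symmetric theories without flat directions, we show that a nonzero 't~Hooft anomaly $\Tr Y^3$ or $\Tr RY^2$ excludes every supersymmetric vacuum, whatever its phase. We also show that the converse of Witten's finite-volume statement holds in these theories.

The tools are borrowed. Cigar states and their ring are from Cecotti and Vafa~\cite{CV}, and metric independence on complex manifolds is from Ref.~\cite{CDFK}. Sonner and Tong~\cite{ST} showed that supersymmetric Berry connections obey the monopole equations. The closest earlier work is by Cecotti, Gaiotto and Vafa~\cite{CGV}, who applied these equations to four-dimensional theories on a three-torus. They noticed that for free chiral fields the cubic anomaly obstructs a periodic solution. A related obstruction, for gapped theories without supersymmetry, appears in Ref.~\cite{CFT}. To our knowledge, the two conditions derived here are new.

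We state the conditions in the next section. Section~\ref{sec:box} derives the one that relates finite and infinite volume, and Section~\ref{sec:anomalies} derives the anomaly condition. Section~\ref{sec:models} contains applications, and Section~\ref{sec:other} describes what lies outside their reach.

\section{Two general conditions}
\label{sec:general}

We consider four-dimensional $N=1$ theories with a semisimple, simply connected gauge group, canonical kinetic terms and a polynomial superpotential $W$. By {\it no flat directions} we mean that the classical scalar potential grows without bound at large fields. If $W$ is a homogeneous cubic or zero, the potential is a homogeneous quartic. It is then enough to check that the D-terms and F-terms vanish together only at the origin.

A global symmetry is called anomaly-free if it has no anomaly with the dynamical gauge fields. We write $R$ for an anomaly-free R-symmetry, with $R(W)=2$; its charges need not be integers. We write $Y$ for an anomaly-free $U(1)$ with integer charges that commutes with $R$ and with supersymmetry. It may be part of a non-abelian flavor group. Traces run over the left-handed fermions.

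The operator
\begin{equation}
 g=(-1)^F e^{i\pi R}
\end{equation}
commutes with the supercharges. It multiplies a chiral superfield of R-charge $r$ by $e^{i\pi r}$. A {\it box} will mean a rectangular three-torus, with sides $L_1,L_2,L_3$, on which the fields are periodic up to $g$ in each direction. Our results are the following.

\begin{quote}
{\bf Condition A.} {\it A theory with an anomaly-free R-symmetry and no flat directions has a supersymmetric vacuum in infinite volume if and only if it has a zero-energy state in some box. It then has one in every box.}

{\bf Condition B.} {\it If such a theory has a symmetry $Y$ with
\begin{equation}
 \Tr Y^3\neq0\qquad\mbox{or}\qquad \Tr RY^2\neq0,
\end{equation}
then supersymmetry is spontaneously broken.}
\end{quote}

The 3-2 model~\cite{ADSnpb} shows how Condition B is used. Its charges are
\begin{equation}
\begin{array}{c|cc|rr}
 & SU(3)&SU(2)&Y&R\\ \hline
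Q&{\bf3}&{\bf2}&1&1\\
\bar U&{\bf\bar3}&{\bf1}&2&4\\
\bar D&{\bf\bar3}&{\bf1}&-4&-8\\
L&{\bf1}&{\bf2}&-3&-3
\end{array}
\end{equation}
and $W=Q\bar UL$ lifts all flat directions. Since $\Tr Y^3=6+24-192-54=-216$, supersymmetry is broken. We did not need to know which gauge group is stronger or what superpotential it generates.

The derivations are field-theoretic, like the Witten index argument, and do not include a mathematical construction of the gauge theory. They use three standard properties, which we list so that the input is explicit.

\begin{enumerate}
\item[(i)] {\it No escape to large fields.} Without flat directions the Hamiltonian in a box has a discrete spectrum. Isolated groups of levels, their matrix elements, and path integrals on compact spaces depend smoothly on background fields. In infinite volume there is a ground state rather than a runaway.

\item[(ii)] {\it Locality.} Path integrals can be cut and glued. The ground state energy of a tube of length $L$ is the bulk energy per unit length times $L$, plus $o(L)$ from the ends.

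\item[(iii)] {\it Ward identities.} The supersymmetry Ward identities hold up to local c-number terms fixed by the 't~Hooft anomalies~\cite{CDK}. In particular we use the following results of Ref.~\cite{CDFK}. An R-symmetric theory preserves a supercharge $Q$ on a complex surface with any Hermitian metric. Scalars of R-charge $r$ become sections of ${\cal K}^{r/2}$, where ${\cal K}$ is the canonical bundle and a sign convention is understood. Changes of the metric are $Q$-exact, and so is the antiholomorphic dependence on flat flavor gauge fields.
\end{enumerate}

None of these refers to confinement, duality or the low-energy spectrum. All our surfaces have trivial ${\cal K}$, so the R-charges need not be quantized.

\section{Vacua in a box}
\label{sec:box}

In this section we derive Condition A. The main step is to show that a supersymmetric vacuum survives when one more direction is compactified. We do this by growing a long tube out of flat space, using a change of metric that the vacuum cannot detect.

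Let $\Sigma_L$ be a plane with a finger attached. It is rotationally symmetric and consists of a cap, a flat tube of circumference $\ell$ and length $L$, and a collar that joins the tube to a flat exterior. The cap and collar do not depend on $L$. As a complex manifold $\Sigma_L$ is still the $z$-plane. Its metric is $e^{2\omega_L}|dz|^2$, where $\omega_L$ vanishes at large $|z|$.

On the tube the translation-invariant frame of ${\cal K}$ is $dz/z$. Because
\begin{equation}
 (dz)^{r/2}=z^{r/2}\,(dz/z)^{r/2},
\end{equation}
a superfield of R-charge $r$ is periodic in this frame up to $e^{i\pi r}$, for a suitable orientation of the circle. The theory on the tube is therefore the flat-space theory on a circle twisted by $g$.

Let $X$ be one of $\mathbb R^2$, $S^1\times\mathbb R$ and $T^2$, with a flat metric, a complex coordinate $w$, and the twist $g$ on each circle. Suppose that the theory on $X\times\mathbb R^2$ has a supersymmetric vacuum. We claim that the theory on $X\times S^1\times\mathbb R$ has one too. Consider the Hermitian metric
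\begin{equation}
\label{eq:metric}
 ds^2=|dw|^2+e^{2h(w)\,\omega_L(z)}\,|dz|^2 .
\end{equation}
For $X=T^2$ we take $h=1$. Otherwise $h=1$ on a large disc or segment $B\subset X$, and $h$ falls to zero in a layer of fixed width around $B$. Let $Z$ be the path integral in this background, with the given vacuum at infinity, divided by its flat-space value.

The metric (\ref{eq:metric}) is a compactly supported deformation of the flat one. The deformation is $Q$-exact and $Q$ annihilates the vacuum, so $Z=1$ up to anomalies and local counterterms. The anomalous variation is a wedge product of two curvature two-forms. It vanishes wherever $h$ is constant, because there all curvatures lie along $\Sigma_L$. Counterterms vanish on the flat tube, and their value on the cap and collar is independent of $L$. Hence
\begin{equation}
\label{eq:Z}
 -\log|Z|=c\,{\rm vol}(B)+O({\rm vol}\,\partial B),
\end{equation}
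with $c$ independent of $L$. For $X=T^2$ we have $B=X$ and there is no boundary term.

For $X=T^2$, treat the direction along the tube as Euclidean time. Then
\begin{equation}
 Z=\langle{\rm out}|\,e^{-LH}\,|{\rm cap}\rangle ,
\end{equation}
where $H$ is the Hamiltonian in the box $T^2\times S^1$. If the lowest eigenvalue of $H$ were positive, $Z$ would decay exponentially with $L$. This contradicts Eq.~(\ref{eq:Z}), so the box has a zero-energy state.

For non-compact $X$, treat a non-compact direction of $X$ as time. The background $X\times\Sigma_L$ is static and real, and defines a unitary theory. Let $E(L)$ be its ground state energy per unit spatial volume of $X$. Then
\begin{equation}
 |Z|\le\exp\big[-E(L)\,{\rm vol}(B)+O({\rm vol}\,\partial B)\big].
\end{equation}
Taking $B$ large at fixed $L$ and comparing with Eq.~(\ref{eq:Z}) gives $E(L)\le c$. By property (ii),
\begin{equation}
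 E(L)=\epsilon\,\ell L+o(L),
\end{equation}
where $\epsilon\ge0$ is the vacuum energy density on $X\times S^1\times\mathbb R$. Therefore $\epsilon=0$. By property (i) there is a vacuum with this energy density, and it preserves all four supercharges. This establishes the claim.

We now use the claim three times:
\begin{equation}
 \mathbb R^4\ \longrightarrow\ S^1\times\mathbb R^3\ \longrightarrow\ T^2\times\mathbb R^2\ \longrightarrow\ T^3\times\mathbb R .
\end{equation}
At each stage two of the remaining non-compact directions form the $z$-plane, and the other two directions form $X$. The complex structure, and with it the supercharge $Q$, may change from one stage to the next. This is allowed because each intermediate vacuum preserves all supercharges. The three circumferences are arbitrary, so a supersymmetric vacuum in infinite volume gives a zero-energy state in every box.

Conversely, suppose that one box has a zero-energy state. On $T^3\times\mathbb R$, rescale the metric by a time-dependent factor. Let the factor start at one, stay at some value $\lambda^2$ for a long time, and return to one. This is again a compactly supported Hermitian deformation. Between zero-energy states its amplitude is a nonzero multiple of the identity, and by the argument above its modulus does not decay with the time spent in the middle. The box enlarged by $\lambda$ must therefore have a zero-energy state. Since $\lambda$ is arbitrary, the energy density vanishes in infinite volume and supersymmetry is unbroken~\cite{Witten2}. This completes the derivation of Condition A.

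\section{Anomalies}
\label{sec:anomalies}

By Condition A, it remains to show that either anomaly rules out zero-energy states in a box. We follow these states as a constant background gauge field $a=(a_1,a_2,a_3)$ for $Y$ is varied. Large gauge transformations identify $a_i$ with $a_i+2\pi/L_i$, so $a$ ranges over a torus.

We first assume $\Tr Y^3=0$ and derive the equations obeyed by the zero-energy states. With this assumption the Ward identities in flat space have no anomalous terms. The twist $g$ does not affect this, since such terms are local.

The supercharges are
\begin{equation}
 Q_\alpha(a)=\sqrt2\int d^3x\,\Big[\pi\,\psi_\alpha+D_i\phi^\dagger\,(\sigma_i\psi)_\alpha\Big]+\ldots
\end{equation}
Here $\pi$ is the momentum conjugate to the scalars $\phi$, and $D_i\phi^\dagger$ contains $ia_i\phi^\dagger Y$. The omitted terms involve neither $a$ nor the scalar momenta. Define the Hermitian operator
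\begin{equation}
 K=\int d^3x\,\phi^\dagger Y\phi ,
\end{equation}
the integral of the lowest component of the current multiplet. With $\partial_i=\partial/\partial a_i$,
\begin{equation}
\label{eq:key}
 \partial_iQ_\alpha=(\sigma_i)_\alpha{}^\beta\,[K,Q_\beta],\qquad \partial_iK=0 .
\end{equation}
Indeed, both sides of the first equation equal $\sqrt2\,i\int\phi^\dagger Y(\sigma_i\psi)_\alpha$.

The number $n$ of zero-energy states does not depend on $a$. To see this, fix a point $a_0$ and choose an energy between zero and the first positive level there. For $a$ near $a_0$, let $P(a)$ project onto the levels below this energy, and set
\begin{equation}
 \nabla_i=P\,\partial_i\,P,\qquad \Phi=PKP,\qquad q_\alpha=PQ_\alpha P .
\end{equation}
Since $P$ commutes with the supercharges, Eq.~(\ref{eq:key}) gives
\begin{equation}
 \nabla_iq_\alpha=(\sigma_i)_\alpha{}^\beta\,[\Phi,q_\beta].
\end{equation}
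This is a linear homogeneous equation for finite matrices $q_\alpha$ that vanish at $a_0$. They therefore vanish near $a_0$, and so does $H=\frac14\sum_\alpha\{Q_\alpha,Q_\alpha^\dagger\}$ on the range of $P$. Thus $n$ is locally constant. The argument is an infinitesimal form of Witten's conjugation method~\cite{Witten2}. From now on $P$ projects onto the zero-energy states, and $\nabla$ is their Berry connection.

The momentum in the supersymmetry algebra is $p_i-a_iY$, where $p_i$ and $Y$ are conserved and have discrete spectra independent of $a$. It vanishes on the zero-energy states for an open set of $a$, so these states have $p_i=Y=0$. In that sector $\{Q_1,Q_1^\dagger\}=2H$, and the zero-energy states represent the cohomology of $Q_1$.

By Eq.~(\ref{eq:key}), the operators $\partial_1-i\partial_2$ and $\partial_3-K$ commute with $Q_1$ and with each other. They induce commuting operators on the cohomology:
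\begin{equation}
 [\nabla_1-i\nabla_2,\ \nabla_3-\Phi]=0 .
\end{equation}
Let $f_{ij}=[\nabla_i,\nabla_j]$. The Hermitian and anti-Hermitian parts of this equation give $f_{23}=i\nabla_1\Phi$ and $f_{31}=i\nabla_2\Phi$. Permuting the axes cyclically, we obtain the monopole equations of Refs.~\cite{ST,CGV},
\begin{equation}
\label{eq:monopole}
 f_{ij}=i\,\epsilon_{ijk}\nabla_k\Phi .
\end{equation}
The Bianchi identity implies $\nabla_i\nabla_i\Phi=0$. Writing $\tr$ for the trace over zero-energy states, we have
\begin{equation}
\label{eq:laplace}
 \partial_i\partial_i\,\tr\Phi=0,\qquad
 \partial_i\partial_i\,\tr\Phi^2=2\,\tr(\nabla_i\Phi\,\nabla_i\Phi)\ge0 .
\end{equation}
Both traces are gauge invariant, hence periodic in $a$. The derivation holds at any $a$ near which the spectrum is discrete.

We can now treat the case $k=\Tr Y^3\neq0$. Following 't~Hooft~\cite{tHooft}, cancel the anomaly by adding $|k|$ free chiral superfields of charge $-{\rm sign}\,k$. Twist their boundary conditions so that their zero modes occur at a single point $a_*\neq0$ of the torus. For $a\neq a_*$ these spectators have a discrete spectrum and exactly one zero-energy state. The combined theory then has as many zero-energy states as the original one. This number $n$ is constant for $a\ne a_*$, and $\tr\Phi$ is harmonic there.

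Near $a_*$, the lowest mode of each spectator scalar is a complex oscillator of frequency $\omega=|a-a_*|$. In its ground state $\langle\int\phi^\dagger\phi\rangle=1/(2\omega)$. The other spectator modes give a bounded contribution to $K$. So does the original theory, which has no flat directions. Therefore
\begin{equation}
 \tr\Phi=-\frac{n\,k}{2\,|a-a_*|}+O(1).
\end{equation}
If $n>0$, the function $k\,\tr\Phi$ tends to $-\infty$ at $a_*$ and must attain a maximum elsewhere on the torus. A non-constant harmonic function cannot do so. Hence $n=0$, in particular at $a=0$, and supersymmetry is broken.

It remains to treat $\Tr Y^3=0$ with $\Tr RY^2\neq0$. No spectators are needed. Suppose that $n>0$. Integrating the second equation in (\ref{eq:laplace}) over the torus gives $\nabla_i\Phi=0$, and then $f_{ij}=0$ by Eq.~(\ref{eq:monopole}). We can thus choose an orthonormal basis of zero-energy states that is covariantly constant for all $a\in\mathbb R^3$. Set $a_3=0$ and $\nu=a_1-ia_2$, so that $Q_1$ is holomorphic in $\nu$.

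Consider the path integral on $T^2\times\Sigma$. The torus has sides $L_1,L_2$, and the surface $\Sigma$ ends in long flat tubes of circumference $L_3$. We orient $\Sigma$ so that the preserved supercharge is $Q_1$. Two surfaces will be used~\cite{CV}:
\begin{itemize}
\item The cap, with Euler number $\chi=1$, defines a zero-energy state $e$.
\item The pair of pants, with $\chi=-1$, defines a product $\mu(\psi_1,\psi_2)$ of zero-energy states.
\end{itemize}
Both surfaces are punctured $z$-planes, so every tube carries the twist $g$, as in Section~\ref{sec:box}. Gluing the cap into an incoming leg of the pants gives a cylinder with a deformed metric. By metric independence,
\begin{equation}
\label{eq:unit}
 \mu(e,\psi)=C\,\psi,\qquad C\neq0 .
\end{equation}
In particular, neither $e$ nor $\mu$ vanishes.

Let ${\cal A}(\nu)$ be the components of either amplitude in the covariantly constant basis. They are smooth by property (i). Their dependence on $\bar\nu$ is $Q$-exact and the Berry connection vanishes in this basis, so they are holomorphic except for the anomaly.

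The anomalous term is local. It vanishes on the flat tubes and is proportional to the R-symmetry flux through $\Sigma$, which is $\chi/2$ in units of $2\pi$. It is the anomaly of a two-dimensional $U(1)$ symmetry on $T^2$ with coefficient~\cite{CKW,CDK}
\begin{equation}
 \kappa=\frac\chi2\,\Tr RY^2 .
\end{equation}
Such an anomaly multiplies a holomorphic amplitude by a phase and by the usual Gaussian factor of a chiral determinant~\cite{AMV}:
\begin{equation}
\label{eq:norm}
 \|{\cal A}(\nu)\|^2=\exp\Big(-\frac{\kappa L_1L_2}{4\pi}\,|\nu|^2\Big)\,\|{\cal A}_{\rm hol}(\nu)\|^2 ,
\end{equation}
with ${\cal A}_{\rm hol}$ entire.

The coefficient can be checked with a free chiral superfield of charges $Y=1$, $R=2$ on $\Sigma=S^2$. It has $\kappa=1$ and reduces to one two-dimensional Weyl fermion. Its determinant has one zero in each cell of area $4\pi^2/L_1L_2$, which is just what the Gaussian requires for the left-hand side to be periodic.

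In general the left-hand side of Eq.~(\ref{eq:norm}) is gauge invariant, because the anomaly in a gauge transformation is a phase. It is therefore periodic in $a_1,a_2$, and bounded. If $\kappa<0$, it follows that ${\cal A}_{\rm hol}\to0$ as $|\nu|\to\infty$, and Liouville's theorem gives ${\cal A}=0$.

The cap and the pants have opposite values of $\kappa$. When $\Tr RY^2\neq0$, one of $e$ and $\mu$ must then vanish, contradicting Eq.~(\ref{eq:unit}). So $n=0$ in this case as well, and Condition B is established.

\section{Chiral models}
\label{sec:models}

In this section we apply Condition B to two families of $SU(N)$ theories with odd $N\geq5$. The first has an antisymmetric tensor $A$ and $N-4$ antifundamentals $\bar F_i$. Its flat directions are lifted by~\cite{ADSnpb}
\begin{equation}
 W=\lambda\,(A\bar F_1\bar F_2+\ldots+A\bar F_{N-6}\bar F_{N-5}),
\end{equation}
and the anomaly-free charges are
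\begin{equation}
\begin{array}{c|ccc}
 &A&\bar F_{i\le N-5}&\bar F_{N-4}\\ \hline
Y&2&-1&-(N+1)\\
R&0&1&-(N+1)
\end{array}
\end{equation}
We find
\begin{equation}
 \Tr Y^3=4N(N-1)-N(N-5)-N(N+1)^3=-N^3(N+3),
\end{equation}
so supersymmetry is broken for every $N$. The case $N=5$, with $W=0$, is the non-calculable model of Ref.~\cite{ADSplb}. Its supersymmetry breaking now follows without an assumption of confinement, an instanton calculation or extra flavors.

The second family has twice this matter content. There are two tensors $A^1,A^2$ and antifundamentals $\bar F_s,\bar G_s$, with $s=1,\ldots,N-4$. The theory is asymptotically free, with $b=N+6$. Take
\begin{equation}
\label{eq:W2}
 W=\lambda\sum_s\,(A^1+t_sA^2)\,\bar F_s\bar G_s ,
\end{equation}
where the numbers $t_s$ are distinct. For $N=5$ this is the calculable model of Ref.~\cite{ADSnpb}. For $N=7$, with the $-t_s$ equal to the cube roots of unity, it is the confining model of Refs.~\cite{CSS,Skiba} in another flavor basis. We are not aware of an earlier analysis for $N\ge9$.

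Let us show that Eq.~(\ref{eq:W2}) lifts all flat directions. Regard the antifundamentals as vectors in an $N$-dimensional space $V$ and the tensors as antisymmetric forms on $V$. Write $A(t)=A^1+tA^2$. The F-term equations include
\begin{equation}
\label{eq:F}
 \bar F_s,\bar G_s\in\ker A(t_s),\qquad \sum_s\bar F_s\wedge\bar G_s=0 .
\end{equation}
Let $S$ be the span of all the antifundamentals. The last equation makes the row space of the matrix of antifundamentals isotropic in a symplectic flavor space of dimension $2(N-4)$. Hence $\dim S\le N-4$.

Both forms vanish on $S$. For two vectors with different labels $r\neq s$, the forms $A(t_r)$ and $A(t_s)$ both give zero, and hence so do $A^1$ and $A^2$. For equal labels, contract the last equation in (\ref{eq:F}) with $A^2(\bar F_s,\cdot\,)$. This gives $A^2(\bar F_s,\bar G_s)\,\bar F_s=0$. So $A^2(\bar F_s,\bar G_s)=0$, and $A^1(\bar F_s,\bar G_s)=0$ follows from the first equation.

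Next, $S$ lies in a subspace $U$ of dimension $d>N/2$ on which both forms vanish. We show this by induction on odd $N$. The only properties used are that both forms vanish on $S$, and that $S$ is spanned by vectors each lying in some $\ker A(t)$.

If $N=1$ or $S=V$, take $U=V$. Otherwise choose a nonzero spanning vector $v\in\ker A(t)$. If $S=0$, first replace $S$ by a line in $\ker A(0)$, which exists because $N$ is odd. The functionals $A^1(v,\cdot\,)$ and $A^2(v,\cdot\,)$ are proportional and vanish on $S$. They therefore both vanish on some hyperplane $V'\supset S$. The quotient $V'/\mathbb Cv$ has dimension $N-2$ and inherits the two forms, and the image of $S$ has the same two properties. The induction hypothesis gives a subspace of this quotient, and its preimage is the required $U$.

We may assume $d<N$. Indeed, $U=V$ means $A^1=A^2=0$, and then any hyperplane containing $S$ will do. Now consider the element of $SL(N,\mathbb C)$ that acts as $\zeta^{N-d}$ on $U$ and as $\zeta^{-d}$ on a complement. It scales the antifundamentals by $\zeta^{N-d}$, and the nonzero blocks of the tensors by $\zeta^{2d-N}$ and $\zeta^{2d}$. All three exponents are positive, so the configuration tends to the origin as $\zeta\to0$. A D-flat point minimizes the norm on its complexified gauge orbit~\cite{LT}. The origin is therefore the only solution of the D-term and F-term equations.

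The superpotential preserves the R-symmetry
\begin{equation}
 R(A^a)=-\frac4N,\qquad R(\bar F_s)=R(\bar G_s)=1+\frac2N .
\end{equation}
It is anomaly-free, since
\begin{equation}
 N-(N-2)\Big(1+\frac4N\Big)+(N-4)\,\frac2N=0 .
\end{equation}
Let $Y$ be $+1$ on $\bar F_1$, $-1$ on $\bar G_1$, and zero on the other fields. Then $\Tr Y^3=0$, but
\begin{equation}
 \Tr RY^2=2N\cdot\frac2N=4 .
\end{equation}
Supersymmetry is thus broken for every odd $N\geq5$.

For $N\geq9$ this prediction can be tested with duality, along the lines of Ref.~\cite{LRR}. Shift $A^1$ by a multiple of $A^2$ so that no $t_s$ vanishes. Write each tensor as a composite, $A^a=X_aX_a$, of its own confining $Sp(N-3)$ group~\cite{Berkooz}. This adds an $Sp$ fundamental $Z_a$, an $SU(N)$ antifundamental $\bar P_a$, and a coupling $X_aZ_a\bar P_a$. The $SU(N)$ group now has $2N-6$ flavors, and its dual is $SU(N-6)$~\cite{Seiberg}.

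In the dual, the mesons $X_a\bar F_s$, $X_a\bar G_s$ and $X_a\bar P_a$ are massive, as are the $Z_a$. The first $Sp(N-3)$ is left with $N-5$ fundamentals, namely the dual quarks $x_1$ and the meson $M=X_1\bar P_2$. It generates a superpotential proportional to~\cite{IP}
\begin{equation}
 \big[(x_1x_1)^{(N-7)/2}\,(x_1M)\big]^{-1/2}.
\end{equation}
The F-term of the dual quark associated with $\bar P_2$ sets $x_1M=0$, where this superpotential is singular. There is no supersymmetric vacuum, in agreement with Condition B.

\section{Other theories}
\label{sec:other}

Condition B can also be read backwards. If a theory is known to have a supersymmetric vacuum and one of the two anomalies is nonzero, it must have flat directions. Suppose, for instance, that it flows to a fixed point whose superconformal R-symmetry is visible in the Lagrangian. Any $Y$ that acts on the fixed point has $\Tr RY^2<0$ by unitarity~\cite{AFGJ}. Such a theory must therefore have flat directions whenever a flavor symmetry of the Lagrangian acts in the infrared.

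Part of the derivation does not need an R-symmetry. The spectator argument shows that $\Tr Y^3\neq0$ and the absence of flat directions exclude zero-energy states on a periodic three-torus. In particular the Witten index vanishes. We used $R$ in that case only to pass to infinite volume.

Condition B is sufficient but not necessary. The $SO(10)$ theory with one spinor~\cite{ADSso10} has no continuous non-R symmetry, so only Condition A applies to it. Neither condition covers theories with classical flat directions, such as those of Ref.~\cite{ITIY}. Nor do they cover the $SU(N-M)\times SU(M)\times U(1)$ models reviewed in Ref.~\cite{Skiba}. Their R-symmetry is anomalous under the gauged $U(1)$, so the curved backgrounds used above are not available.

\section{Conclusions}

For R-symmetric theories with a semisimple gauge group and no flat directions, supersymmetry breaking in infinite volume is equivalent to the absence of zero-energy states in a single twisted box. For an asymptotically free theory the box can be taken small enough that the gauge coupling is weak. If an ordinary $U(1)$ symmetry has $\Tr Y^3\neq0$ or $\Tr RY^2\neq0$, there are no such states. Establishing supersymmetry breaking then requires only the classical potential and the charges of the fields.

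The argument gives neither the size of the vacuum energy nor the symmetries of the ground state. These still call for a low-energy description of each model.

\end{document}
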